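# A short bijection for descent sets of permutations with only odd or only even cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde constructed a bijection from permutations with only odd cycles and ascent set contained in $S$ to permutations with only even cycles (apart from at most one fixed point) and descent set contained in $S$. We give a new bijection with a much shorter proof. It eliminates the largest letter from a set of necklaces and recurses. Each of its four steps is reversible on its own, so the inverse needs no separate analysis. The only result used without proof is the unique factorization of a word into Lyndon words.

## 1. Introduction

Let $\mathcal S_n^o$ be the set of permutations of $[n]=\{1,\dots,n\}$ whose cycles all have odd length. Let $\mathcal S_n^e$ be the set of those whose cycles all have even length, except possibly for one fixed point. Put
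$$\operatorname{Des}(\pi)=\{i\in[n-1]:\pi(i)>\pi(i+1)\},\qquad \operatorname{Asc}(\pi)=[n-1]\setminus\operatorname{Des}(\pi).$$

**Theorem 1** (Elizalde [3, Theorem 1.2]). *For every $n\ge1$ and every $S\subseteq[n-1]$ there is an explicit bijection*
$$f_S:\{\pi\in\mathcal S_n^o:\operatorname{Asc}(\pi)\subseteq S\}\longrightarrow\{\pi\in\mathcal S_n^e:\operatorname{Des}(\pi)\subseteq S\}.$$

By inclusion–exclusion over $S\subseteq J$, it follows that for every $J\subseteq[n-1]$,
$$|\{\pi\in\mathcal S_n^o:\operatorname{Asc}(\pi)=J\}|=|\{\pi\in\mathcal S_n^e:\operatorname{Des}(\pi)=J\}|.\tag{1}$$

**Previous work.** Identity (1) is due to Adin, Hegedűs and Roichman [2], who proved it using higher Lie characters. Elizalde [3] translated it into a statement about necklaces, using bijections of Gessel and Reutenauer [5], Gessel, Restivo and Reutenauer [4], and Steinhardt [7]. He then gave a short generating-function proof of (1), which does not produce a bijection, and a much longer proof of Theorem 1. See also the joint extended abstract [1]. To my knowledge, his is the only previous proof of Theorem 1.

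The difficulty lies in the necklace bijection [3, Section 4]. That map iterates three kinds of moves, governed by standard factorizations of Lyndon words. Its inverse iterates three other kinds, governed by an "iterated standard factorization". Showing that the two maps are inverse takes ten lemmas, two of which each carry six properties through the iteration.

**What is new.** We replace that whole argument by one elementary lemma and one induction (Section 2). The resulting bijection is different from Elizalde's. Its proof uses no standard factorizations, no invariants of an iteration and no signs, and it treats even and odd $n$ together. The passage between permutations and necklaces is the known one. We include a proof of it in Section 3, so that nothing is assumed from [1–5, 7].

The idea of absorbing one letter into longer words, which then serve as a new alphabet, is classical and is known as Lazard elimination (see [6, Chapter 5]). We use a version in which every new letter has odd length, so that the problem keeps exactly the same form.

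## 2. The necklace bijection

An *alphabet* $A$ is a totally ordered set, possibly infinite. We write $\varepsilon$ for the empty word and put $\bar A=A\cup\{\varepsilon\}$.

A *necklace* $(w)$ is a nonempty word $w$ up to rotation, pictured as lettered beads on an oriented circle. It is *primitive* if no nontrivial rotation preserves it, and it is *odd* or *even* according to its length. The *content* of a word, or of a collection of words and necklaces, is the multiset of all its letters.

A *Lyndon word* is the lexicographically least word representing a primitive necklace. Every word is uniquely a product $\ell_1\cdots\ell_m$ of Lyndon words with $\ell_1\ge\dots\ge\ell_m$ in lexicographic order [6, Theorem 5.1.5]. Therefore
$$\Lambda(\ell_1\cdots\ell_m)=\{(\ell_1),\dots,(\ell_m)\}$$
defines a content-preserving bijection from words to finite multisets of primitive necklaces.

Let $\mathcal O(A)$ be the family of finite **sets** of **odd** primitive necklaces over $A$. Let $\mathcal E(A)$ be the family of finite **multisets** of **even** primitive necklaces over $A$.

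**Theorem 2.** *For every alphabet $A$, the map $\Psi$ constructed below is a content-preserving bijection*
$$\Psi:\mathcal O(A)\longrightarrow\mathcal E(A)\times\bar A.$$

### Eliminating the largest letter

Suppose that $A$ has a largest letter $z$, and call the other letters *small*. Define
$$B=\{x_1zx_2z\cdots zx_m\},\qquad V=\{\varepsilon\}\cup\{x_1zx_2z\cdots x_mz\},$$
where $m\ge1$, the letter $x_1$ is small, and $x_2,\dots,x_m\in A$ are arbitrary (they may equal $z$). Equivalently, consider the words that do not begin with $z$ and have all their small letters in odd positions. Those of odd length form $B$, and those of even length form $V$.

Call the words in $B$ *blocks*. Call a necklace *striped* if it equals $(v)$ for some nonempty $v\in V$. Striped necklaces are even.

**Lemma 3.**

**(a)** *Every primitive necklace over $A$ is of exactly one of three kinds: it is $(z)$, it is striped, or it can be cut into blocks. The cutting is unique. It gives a bijection from the necklaces of the third kind to the primitive necklaces over the alphabet $B$, and this bijection preserves the parity of the length.*

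**(b)** *The map $\Lambda$ restricts to a bijection from $V$ to the finite multisets of striped primitive necklaces.*

**(c)** *The equality of words $ut=vx$ defines a bijection between the pairs $(u,t)\in\bar B\times\{\varepsilon,z\}$ and the pairs $(v,x)\in V\times\bar A$.*

*Proof.* (a) The only primitive necklace with no small letter is $(z)$, and it is of neither of the other two kinds. Now take any necklace that has a small letter. Define the *gap* of a small bead to be its distance from the preceding small bead, going once around the circle if there is no other. The necklace is striped if and only if all gaps are even.

A block has odd length and has its small letters in odd positions. So in any cutting into blocks, the first bead of each block has odd gap, and every other small bead has even gap. Hence a cutting can exist only if some gap is odd, and its cuts must fall exactly before the small beads with odd gap. Conversely, if some gap is odd, these cuts do produce blocks: each piece begins with a small letter, has its small letters in odd positions, and has odd length.

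Since the letters determine the cutting, a rotation preserves the letters if and only if it preserves the cyclic sequence of blocks. So the necklace is primitive over $A$ if and only if it is primitive over $B$. Since blocks have odd length, the number of blocks has the same parity as the number of letters.

(b) Let $v\in V$. The first letters of its Lyndon factors weakly decrease, so they are all small. Thus every factor starts in an odd position of $v$. As $v$ has even length, every factor lies in $V$.

Conversely, let $(v)$ be primitive with $v\in V$. Its Lyndon word begins with a small letter, so it is a rotation of $v$ by an even number of places and lies in $V$. Any product of such Lyndon words lies in $V$, because $V$ is closed under concatenation.

(c) The definitions give $V=\{\varepsilon\}\sqcup Bz$ and $VA=B\sqcup\{z\}$. Hence $(u,t)\mapsto ut$ and $(v,x)\mapsto vx$ are both bijections onto $V\sqcup B\sqcup\{z\}$. ∎

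### Proof of Theorem 2

We construct the bijection for each content $\alpha$, by induction on the size $n$ of $\alpha$, for all alphabets at once. For $n=0$, put $\Psi(\varnothing)=(\varnothing,\varepsilon)$.

Let $n\ge1$. Discard the letters of $A$ that do not occur in $\alpha$, and let $z$ be the largest remaining letter. Make $B$ an alphabet by ordering it lexicographically. Given $O\in\mathcal O(A)$ of content $\alpha$, proceed as follows.

> 1. **Cut.** Put $t=z$ if $(z)\in O$, and $t=\varepsilon$ otherwise. Cut the necklaces of $O\setminus\{(z)\}$ into blocks, obtaining $O'\in\mathcal O(B)$.
> 2. **Recurse.** Treating blocks as letters, compute $(E',u)=\Psi(O')$.
> 3. **Regroup.** Write the word $ut$ as $vx$, where $x$ is its last letter if its length is odd, and $x=\varepsilon$ otherwise.
> 4. **Factor.** Spell out the necklaces of $E'$ over $A$ and add those of $\Lambda(v)$, obtaining a multiset $E$. Put $\Psi(O)=(E,x)$.

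These steps are the arrows of the following chain. Each set in it is restricted to the elements whose content is $\alpha$ once blocks are spelled out over $A$.
$$
\begin{aligned}
\mathcal O(A)&\xrightarrow{\ 1\ }\mathcal O(B)\times\{\varepsilon,z\}\\
&\xrightarrow{\ 2\ }\mathcal E(B)\times\bar B\times\{\varepsilon,z\}\\
&\xrightarrow{\ 3\ }\mathcal E(B)\times V\times\bar A\\
&\xrightarrow{\ 4\ }\mathcal E(A)\times\bar A.
\end{aligned}
$$

Arrow 1 is a bijection by Lemma 3(a), since no odd necklace is striped.

Arrow 2 is a bijection by the induction hypothesis, applied to each possible multiset of blocks. There are fewer than $n$ blocks, because every block begins with a small letter and $z$ occurs in $\alpha$.

Arrow 3 is a bijection by Lemma 3(c).

Finally, by Lemma 3(a), an element of $\mathcal E(A)$ amounts to an element of $\mathcal E(B)$ together with a multiset of striped primitive necklaces. So arrow 4 is a bijection by Lemma 3(b). ∎

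Reading the chain backwards gives the inverse. Given $(E,x)$, apply $\Lambda^{-1}$ to the striped necklaces of $E$ to get $v$, and cut the others into blocks to get $E'$. Write $vx=ut$, spell out $\Psi^{-1}(E',u)$ over $A$, and add $(z)$ if $t=z$.

In either direction there are at most $n$ recursive calls. Each level cuts some necklaces, sorts the blocks that occur, and applies $\Lambda$ or $\Lambda^{-1}$ once. So both maps can be computed in polynomial time.

## 3. From necklaces to permutations

Fix $S\subseteq[n-1]$. Give $i\in[n]$ the letter $\kappa(i)=1+|\{s\in S:s<i\}|$, and let $\alpha$ be the content of the weakly increasing word $\kappa(1)\cdots\kappa(n)$. Then $\operatorname{Des}(\pi)\subseteq S$ means that $\pi$ is increasing on each fibre of $\kappa$, and $\operatorname{Asc}(\pi)\subseteq S$ means that $\pi$ is decreasing on each fibre.

Let $N(\pi)$ be the multiset of necklaces obtained by replacing each $i$ by $\kappa(i)$ in the cycles of $\pi$.

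**Proposition 4** ([5] for (i); [4, 7] for (ii)). *The map $N$ restricts to bijections*

**(i)** *from the permutations of $[n]$ with $\operatorname{Des}(\pi)\subseteq S$ to the multisets of primitive necklaces of content $\alpha$;*

**(ii)** *from the permutations in $\mathcal S_n^o$ with $\operatorname{Asc}(\pi)\subseteq S$ to the sets of odd primitive necklaces of content $\alpha$.*

*Proof.* The *reading* of a bead is the infinite word $y_0y_1y_2\cdots$ read around its necklace, starting at that bead. Order distinct readings by their letters at the first index $m$ where they differ, reversing the comparison in case (ii) when $m$ is odd.

Let $M$ belong to the stated codomain. Its necklaces are primitive, so two beads have equal readings only if they are corresponding beads in different copies of one necklace. This cannot happen in case (ii). Number the beads $1,\dots,n$ by increasing reading, breaking ties by a fixed ordering of the copies. Let $R(M)$ be the permutation that sends the number of each bead to the number of the next bead. As the copies are identical, $R(M)$ does not depend on how they are ordered. We show that $R$ is inverse to $N$.

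Readings are sorted first by their initial letter, so bead $i$ carries the letter $\kappa(i)$. Thus $N(R(M))=M$. If two beads carry the same letter, passing to the next beads deletes this letter from both readings. That preserves the order of the beads in case (i), ties included, and reverses it in case (ii). So $R(M)$ belongs to the stated domain.

Conversely, let $\pi$ belong to the domain, and regard $1,\dots,n$ as the beads of $N(\pi)$. Let $i<j$. Since $\pi$ is monotone on each fibre of $\kappa$, induction on $m$ gives:

> $(*)$ If the readings of $i$ and $j$ agree at all indices less than $m$, then $\pi^m(i)<\pi^m(j)$, except that the inequality is reversed in case (ii) when $m$ is odd.

If the two readings differ, applying $(*)$ at their first difference shows that $i$ has the smaller reading. Suppose instead that they are equal.

In case (i), $(*)$ gives $\pi^m(i)<\pi^m(j)$ for all $m$, so the cycle of $i$ has a smaller minimum than the cycle of $j$. Hence no two beads of one cycle have equal readings, and all the necklaces are primitive. Moreover, ordering the cycles by their minima breaks every tie in agreement with the order of $[n]$.

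In case (ii), take $m$ to be the order of $\pi$, which is odd. Then $(*)$ gives $i>j$, a contradiction. Hence all readings differ, and the necklaces are primitive and distinct.

In both cases $N(\pi)$ belongs to the codomain, and the numbering used by $R$ is the original one. So $R(N(\pi))=\pi$. ∎

**Proof of Theorem 1.** Let $A=\{1,\dots,|S|+1\}$. Identify a pair $(E,x)\in\mathcal E(A)\times\bar A$ with the multiset $E$, enlarged by the necklace $(x)$ if $x\ne\varepsilon$.

The map $N$ preserves cycle lengths. So the map $R$ of Proposition 4(i) takes the pairs of content $\alpha$ bijectively to $\{\pi\in\mathcal S_n^e:\operatorname{Des}(\pi)\subseteq S\}$. By Proposition 4(ii) and Theorem 2,
$$f_S=R\circ\Psi\circ N$$
is the required bijection. ∎

## 4. An example

Take $n=8$, $S=\{4,7\}$ and $\pi=75218634=(6)(1,7,3,2,5,8,4)$. Writing the letters as $a<b<c$, we have $N(\pi)=\{(b),(abaabca)\}$.

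Each row of the table is one level of the recursion. The first four columns are computed downwards and the last two upwards. One-letter blocks keep their names.

| Input | Alphabet | $t$ | New block | $ut=vx$ | Output $(E,x)$ |
|---|---|---|---|---|---|
| $(b),(abaabca)$ | $a<b<c$ | $\varepsilon$ | $d=bca$ | $\varepsilon$ | $\{(abcaab),(ab)\},\ \varepsilon$ |
| $(b),(abaad)$ | $a<b<d$ | $\varepsilon$ | $e=ada$ | $\varepsilon$ | $\{(adab),(ab)\},\ \varepsilon$ |
| $(b),(eba)$ | $a<e<b$ | $b$ | $g=eba$ | $ebab$ | $\{(eb),(ab)\},\ \varepsilon$ |
| $(g)$ | $g$ | $g$ | none | $g$ | $\varnothing,\ g$ |

Numbering the beads of $\{(abcaab),(ab)\}$ by their readings gives
$$f_S(\pi)=(4,7,8,1,3,6)(2,5)=35672481,$$
which has only even cycles and descent set $\{4,7\}$. The bijection in [3] sends the same $\pi$ to $45672381$, so the two maps are different.

**Remark.** When all letters are distinct, Step 1 either deletes the fixed point $z$ or contracts three consecutive entries $x,z,y$ of a cycle into one. This is the familiar proof of the recurrence
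$$|\mathcal S_n^o|=|\mathcal S_{n-1}^o|+(n-1)(n-2)\,|\mathcal S_{n-2}^o|.$$
The blocks extend that contraction to necklaces with repeated letters.
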